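\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bg}{\bm{g}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bmu}{\bm{\mu}}
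\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bTheta}{\bm{\Theta}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian mixture universality, one sample at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a generalized linear model trained, with a possibly non-convex loss, on $n$ independent samples from a mixture distribution. Dandi, Stephan, Krzakala, Loureiro and Zdeborov\'a showed that, under a one-dimensional central limit theorem for each class, the free energy and the training error are asymptotically those of the Gaussian mixture with the same means and covariances. Their proof adapts the interpolation method of Montanari and Saeed. In this work we give a short, self-contained proof with no interpolation path and no derivatives. Each sample enters the free energy through the logarithm of an average of numbers in $(0,1]$, and the power series of this logarithm is enough to exchange the sample for a Gaussian one. The argument needs second moments in place of sub-Gaussian tails, and yields convergence in mean. We also deduce the universality of joint statistics of minimizers and Gibbs samples.
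\end{abstract}

\section{Introduction}

Exact asymptotics for high-dimensional classification are usually derived for data drawn from a Gaussian mixture. Universality theorems explain why such formulas also describe other data. The theorem of Dandi et al.\ \cite{dandi} is of this kind. It asks that, within each class, the projections of the features on the admissible directions be approximately Gaussian. It concludes that the free energy and the minimal empirical risk depend asymptotically only on the class means and covariances.

The obstacle is that a trained parameter depends on the data, whereas the hypothesis concerns fixed directions. In \cite{dandi} it is overcome with the method of Montanari and Saeed \cite{ms}, which differentiates the free energy along a path joining the two data sets and shows that the leading term cancels. We show that no such cancellation is needed. One sample contributes a term of order $1/n$ to the free energy, and the mean of this term is determined, up to $o(1/n)$, by finitely many projections of the sample on directions independent of it.

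The \textbf{main contributions} are the following:
\begin{itemize}[nosep]
\item We prove the universality of the free energy \cite[Theorem~1]{dandi} from two short lemmas and a telescoping sum, and deduce that of the training error \cite[Corollary~2]{dandi}. No result of \cite{dandi} or \cite{ms} is used.
\item The same proof removes the sub-Gaussian assumptions on the features and on the noise, and replaces convergence in distribution by convergence in mean.
\item We recover the results on joint minimization and sampling \cite[Proposition~3 and Theorem~4]{dandi}, without assuming that the statistic takes the same value at all minimizers.
\end{itemize}

\paragraph{Related work ---}
Exchanging independent variables one at a time is Lindeberg's method \cite{lindeberg,chatterjee}. Hu and Lu \cite{hulu} exchanged whole samples for strongly convex risks, by tracking the minimizer. Koehler and Sohn \cite{ks} recently did so for constrained least squares, using a self-concordant barrier. For general non-convex losses, the proofs we know of follow the continuous path of \cite{ms}; see for instance \cite{dandi,bm}. We take three ideas from \cite{ms}: approximating the minimum by a free energy on a net, passing from one projection to several, and reducing a Gibbs average to finitely many replicas by polynomial approximation. The closest precedent for our overall scheme is the work of Nakajima and Sun \cite{ns}, which extends \cite[\S9.9]{talagrand}. They obtain universality for Ising perceptrons with i.i.d.\ entries by combining estimates on the addition of one constraint with a multivariate central limit theorem. Expanding $\log(1-u)$ in replicas is a standard device for diluted spin glasses \cite{fl,pt}. Our contribution is to observe that these classical tools suffice for the general theorem.

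\section{Setting and motivation}

Let $\cC$ be a finite set of classes. The training samples $\xi_i=(\bx_i,\eps_i,c_i)$, $i\in[n]$, are i.i.d. The class $c_i$ equals $c$ with probability $\rho_c$. Given $c_i=c$, the feature vector $\bx_i\in\R^p$ has law $P_c$, with mean $\bmu_c$ and covariance $\bSigma_c$. The noise $\eps_i$ is independent of $(\bx_i,c_i)$. Labels are produced by a teacher $\bTheta_\star\in\R^{p\times k}$, and the empirical risk of $\bTheta\in\R^{p\times k}$ is
\begin{equation}\label{eq:risk}
\hR_n(\bTheta;\bX)=\frac1n\sum_{i=1}^n\ell(\bTheta^\top\bx_i,y_i)+r(\bTheta),
\qquad y_i=\eta(\bTheta_\star^\top\bx_i,\eps_i,c_i).
\end{equation}
Here $\bX=(\xi_1,\dots,\xi_n)$ denotes the whole data set. Given a constraint set $\cS_p$, two tasks are of interest:
\begin{enumerate}[nosep]
\item \emph{Minimization}, whose outcome is the training error $\hR_n^\star(\bX)=\min_{\bTheta\in\cS_p}\hR_n(\bTheta;\bX)$.
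\item \emph{Sampling} from the Gibbs measure with prior $\pi_p$ on $\cS_p$ and inverse temperature $\beta>0$, whose free energy is
\begin{equation}\label{eq:free}
f_{\beta,n}(\bX)=-\frac1{\beta n}\log\int e^{-\beta n\hR_n(\bTheta;\bX)}\,\dd\pi_p(\bTheta).
\end{equation}
\end{enumerate}

\paragraph{Universality ---}
The equivalent Gaussian data set $\bG=(\zeta_1,\dots,\zeta_n)$ is generated in the same way, with $P_c$ replaced by $\cN(\bmu_c,\bSigma_c)$. We write $\bg_i$ for its feature vectors, and take $\bG$ independent of $\bX$. All limits are taken as $n,p\to\infty$ with $n/p\to\alpha\in(0,\infty)$, while $k$ and $\cC$ stay fixed. We say that a statistic $T_n$ is \emph{universal} if
\begin{equation}\label{eq:univ}
\E\,|T_n(\bX)-T_n(\bG)|\longrightarrow0 .
\end{equation}
This implies the conclusions stated in \cite{dandi}: $\E\Phi(T_n(\bX))-\E\Phi(T_n(\bG))\to0$ for every Lipschitz $\Phi$, and $T_n(\bX)$ tends in probability to a constant if and only if $T_n(\bG)$ tends to the same constant.

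\section{Main results}

In the assumptions below, $\kappa\ge1$, the Lipschitz constants, and the values of $\ell$ and $\eta$ at the origin are bounded independently of $p$.

\begin{assump}[Loss and regularization]\label{a:loss}
The loss $\ell:\R^{k+1}\to\R$ is nonnegative and Lipschitz. The regularizer $r$ is Lipschitz on each ball of fixed radius for the Frobenius norm.
\end{assump}

\begin{assump}[Boundedness and moments]\label{a:set}
The set $\cS_p$ is compact. The columns of its elements have norm at most $\kappa$ and lie in a symmetric convex set $\cK_p\subseteq\R^p$. For every $c\in\cC$, we have $\|\bmu_c\|\le\kappa$, and $\|\bSigma_c^{1/2}\btheta\|\le\kappa$ for all $\btheta\in\cK_p$ with $\|\btheta\|\le1$.
\end{assump}

\begin{assump}[Labels]\label{a:labels}
Each $\eta(\cdot,\cdot,c)$ is Lipschitz, $\bTheta_\star\in\cS_p$, and $\E\eps_i^2\le\kappa^2$.
\end{assump}

\begin{assump}[Conditional one-dimensional CLT]\label{a:clt}
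For every $c\in\cC$ and every bounded Lipschitz $\varphi:\R\to\R$,
\[
\sup_{\btheta\in\cK_p}\big|\E[\varphi(\btheta^\top\bx)\mid c]-\E[\varphi(\btheta^\top\bg)\mid c]\big|\longrightarrow0 .
\]
\end{assump}

These are the assumptions of \cite{dandi} with the sub-Gaussian bounds removed and with two conventions made explicit: $\cK_p$ is symmetric and convex, and the radius of $\cS_p$ stays bounded. Both are hypotheses of the theorem of \cite{ms} on which the proof in \cite{dandi} rests, but they are not repeated in the statement of \cite{dandi}. The display in \cite[Theorem~1]{dandi} also omits the normalized logarithm of \eqref{eq:free}, which is a misprint. Appendix~\ref{app:examples} shows that the statement becomes false if either convention, or the logarithm, is dropped.

\subsection{Universality of mixture models}

\begin{theorem}[Free energy]\label{thm:free}
Let Assumptions \ref{a:loss}--\ref{a:clt} hold. For every $\beta>0$ and every sequence of Borel probability measures $\pi_p$ on $\cS_p$,
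\[
\E\big[(f_{\beta,n}(\bX)-f_{\beta,n}(\bG))^2\big]\longrightarrow0 .
\]
In particular, $f_{\beta,n}$ is universal.
\end{theorem}

\begin{corollary}[Training error]\label{cor:erm}
Under Assumptions \ref{a:loss}--\ref{a:clt}, the training error $\hR_n^\star$ is universal.
\end{corollary}

\paragraph{Proof sketch and remarks ---}
The full proofs are in Appendices \ref{app:free} and \ref{app:erm}. Theorem~\ref{thm:free} takes three steps.
\begin{enumerate}
\item Let $\nu$ be the Gibbs measure built without sample $i$, and let $L(\bTheta)$ be the loss on that sample. Restoring the sample adds exactly
\[
-\frac1{\beta n}\log\int e^{-\beta L}\,\dd\nu=\frac1{\beta n}\sum_{j\ge1}\frac1j\Big(\int(1-e^{-\beta L})\,\dd\nu\Big)^{j}
\]
to the free energy.
\item The $j$-th term is an average over $j$ parameters drawn from $\nu$, which is independent of the sample. It therefore involves only $(j+1)k$ projections on fixed directions, and the CLT applies to it. The tail of the series is uniformly small, because Jensen's inequality bounds the second moment of the logarithm.
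\item Each exchange thus changes the mean by $o(1/n)$, and there are $n$ exchanges. The identity of step 1 also bounds the variance by $O(1/n)$.
\end{enumerate}
The proof of Theorem~\ref{thm:free} uses no relation between $n$ and $p$, and only the continuity of $r$. The corollary follows by taking $\pi_p$ uniform on a net and $\beta$ large, and needs only $p=O(n)$.

\subsection{Joint minimization and sampling}

\paragraph{Setup ---}
Consider a fixed number $M$ of risks $\hR_n^{(m)}$ of the form \eqref{eq:risk}. Each has its own loss, regularizer, teacher, noise, constraint set and features $\bx_i^{(m)}$. The stacked vector $\bx_i=(\bx_i^{(1)},\dots,\bx_i^{(M)})$ is drawn from a mixture, and $\bg_i$ is its Gaussian equivalent. Padding the parameters with zeros, we regard every risk as acting on the stacked features. We require Assumptions \ref{a:loss}--\ref{a:clt} for each risk, with a common set $\cK_p\subseteq\R^{Mp}$.

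Split the parameters into $\bU=(\bTheta^{(m)})_{m\le M_1}$ and $\bV=(\bTheta^{(m)})_{m>M_1}$. For fixed $\beta_m>0$, set
\[
A(\bU)=\sum_{m\le M_1}\hR_n^{(m)}(\bTheta^{(m)}),\qquad
E(\bV)=\sum_{m>M_1}\beta_m\hR_n^{(m)}(\bTheta^{(m)}).
\]
We let $\hat\bU$ be any measurable choice of minimizer of $A$ over the product of the constraint sets. We sample $\bV$ from $\dd P\propto e^{-nE(\bV)}\dd\pi(\bV)$, where $\pi$ is the product of the priors. The statistic of interest is $\langle h\rangle=\int h(\hat\bU,\bV)\,\dd P(\bV)$. As in \cite{dandi}, where it is absorbed into the regularizer, $h$ is taken to satisfy the condition imposed on $r$ in Assumption~\ref{a:loss}. For $s\in\R$, define
\[
\hR^\star_{n,s}=\min_{\bU}\Big\{A(\bU)-\frac1n\log\int e^{-snh(\bU,\bV)}\,\dd P(\bV)\Big\}.
\]

\begin{proposition}\label{prop:joint}
In this setup, $\hR^\star_{n,s}$ is universal for every $s\in\R$.
\end{proposition}

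\begin{assump}[Differentiable limit]\label{a:diff}
For $s$ in a neighborhood of $0$, $\E\hR^\star_{n,s}(\bG)$ converges to a finite limit $q(s)$, and $q$ is differentiable at $0$.
\end{assump}

\begin{theorem}[Joint statistics]\label{thm:joint}
If Assumption~\ref{a:diff} also holds, then $\langle h\rangle_{\bX}$ and $\langle h\rangle_{\bG}$ both converge to $q'(0)$ in $L^1$. In particular, $\E\langle h\rangle_{\bX}-\E\langle h\rangle_{\bG}\to0$.
\end{theorem}

\paragraph{Proof sketch ---}
At an integer inverse temperature $\beta$, the soft minimum over $\bU$ is an ordinary free energy for $\bU$ and $\beta$ copies of $\bV$, so Theorem~\ref{thm:free} applies. The statistic $\langle h\rangle$ then lies between two difference quotients of $\hR^\star_{n,s}$, by the classical convexity argument of Griffiths \cite{griffiths}. See Appendices \ref{app:prop} and \ref{app:joint}.

\section{Conclusion}

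Gaussian mixture universality for non-convex risks follows from a direct exchange of samples. The only properties of a sample that matter are the second moment of its loss and the joint law of that loss at finitely many parameters. The one-dimensional CLT remains a hypothesis to be checked in each model. We have not revisited its verification for random features, or the description of the minimizer by replica equations, which are separate results of \cite{dandi}.

\appendix
\section{Proofs of main results}

\subsection{Notation}

We write $\xi$ and $\zeta$ for generic samples from the two models, and $C$ for constants independent of $n$ and $p$. Intersect $\cK_p$ with the ball of radius $\kappa$; this preserves all the assumptions. Every $\btheta\in\cK_p$ now satisfies $\btheta/\kappa\in\cK_p$ and $\|\btheta/\kappa\|\le1$, so
\begin{equation}\label{eq:moment}
\E[(\btheta^\top\bx)^2\mid c]=\E[(\btheta^\top\bg)^2\mid c]\le2\kappa^4 .
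\end{equation}
The loss on one sample has the form
\begin{equation}\label{eq:form}
L(\bTheta;\xi)=\lambda(\bTheta^\top\bx,\bTheta_\star^\top\bx,\eps,c),
\end{equation}
where $\lambda\ge0$ is $C$-Lipschitz in its first three arguments and $\lambda(0,0,0,c)\le C$. Hence there is a constant $B$ with
\begin{equation}\label{eq:B}
\E L(\bTheta;\xi)^2\le B^2,\qquad \E L(\bTheta;\zeta)^2\le B^2\qquad\text{for all }\bTheta\in\cS_p .
\end{equation}
The proof of Theorem~\ref{thm:free} uses the loss only through \eqref{eq:form}. The numbers of columns of $\bTheta$ and $\bTheta_\star$, all of which lie in $\cK_p$, and the dimension of $\eps$ may be any fixed integers.

\subsection{State of the art}

The proof in \cite{ms,dandi} first works with a differentiable loss. It then differentiates the free energy along the path $\cos(t)\bx_i+\sin(t)\bg_i$, centered within each class. The derivative is a ratio of Gibbs integrals, with an unbounded numerator that contains the velocity of the path. One must control this ratio, approximate its denominator by a polynomial, and apply a joint CLT to the path and its velocity. The leading term then vanishes because uncorrelated Gaussian vectors are independent. Below there is no smoothing, path, ratio or cancellation.

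Besides elementary facts on weak convergence, we use three textbook results.
\begin{enumerate}[label=(\alph*),nosep]
\item\label{t:bl} The distance $d_{\mathrm{BL}}(Y,Y')=\sup_\psi|\E\psi(Y)-\E\psi(Y')|$, where $\psi:\R^m\to[-1,1]$ ranges over $1$-Lipschitz functions, metrizes convergence in law \cite[Theorem~11.3.3]{dudley}.
\item\label{t:es} (Efron--Stein.) Let $T$ and $T_1,\dots,T_n$ be square-integrable functions of $n$ independent variables, where $T_i$ does not depend on the $i$-th one. Then $\Var T\le\sum_i\E(T-T_i)^2$ \cite[Theorem~3.1]{blm}.
\item\label{t:sc} (Symmetrization and contraction.) For i.i.d.\ integrable vectors $\bx_i$, independent uniform signs $\sigma_i$ and a bounded set $\mathcal T$,
\[
\E\sup_{\btheta\in\mathcal T}\sum_i\big(|\btheta^\top\bx_i|-\E|\btheta^\top\bx_i|\big)
\le2\,\E\sup_{\btheta\in\mathcal T}\sum_i\sigma_i\,\btheta^\top\bx_i
\]
\cite[Lemmas 26.2 and 26.9]{ssbd}. This is needed only to pass from free energies to minima.
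\end{enumerate}

\subsection{Proof of Theorem \ref{thm:free}}\label{app:free}

Fix $\beta>0$. For $j\ge1$, let
\[
\delta_j=\sup_{\bTheta_1,\dots,\bTheta_j\in\cS_p}
\Big|\E\prod_{a=1}^j\big(1-e^{-\beta L(\bTheta_a;\xi)}\big)-\E\prod_{a=1}^j\big(1-e^{-\beta L(\bTheta_a;\zeta)}\big)\Big| .
\]

\begin{lemma}[Several projections]\label{lem:cw}
For each fixed $j$, $\delta_j\to0$.
\end{lemma}

\begin{proof}
Given $(\eps,c)$, the product is a $[0,1]$-valued, $Cj\beta$-Lipschitz function of $\bW^\top\bx$, where $\bW=(\bTheta_1,\dots,\bTheta_j,\bTheta_\star)$ has a fixed number $m$ of columns, all in $\cK_p$. So it suffices to show that, conditionally on each class,
\[
\sup_{\bW\in\cK_p^m}d_{\mathrm{BL}}(\bW^\top\bx,\bW^\top\bg)\longrightarrow0 .
\]
Suppose this fails along a sequence $\bW_p$. By \eqref{eq:moment}, we may pass to a subsequence on which $\bW_p^\top\bx$ and $\bW_p^\top\bg$ converge in law, to $Y$ and $Y'$. If $\|\bt\|_1\le1$, then $\bW_p\bt\in\cK_p$ by symmetry and convexity. Assumption~\ref{a:clt} therefore shows that $\bt^\top Y$ and $\bt^\top Y'$ have the same law. By scaling this holds for all $\bt$, so $Y$ and $Y'$ have the same characteristic function. By \ref{t:bl}, the distance tends to $0$ along the subsequence, a contradiction.
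\end{proof}

For a probability measure $\nu$ on $\cS_p$, define $\Delta_\nu(\xi)=-\log\int e^{-\beta L(\bTheta;\xi)}\,\dd\nu(\bTheta)$. Let $H_J=1+\frac12+\dots+\frac1J$.

\begin{lemma}[One sample]\label{lem:one}
For every $\nu$, both $\E\Delta_\nu(\xi)^2$ and $\E\Delta_\nu(\zeta)^2$ are at most $\beta^2B^2$. Moreover, for every $J\ge1$,
\[
|\E\Delta_\nu(\xi)-\E\Delta_\nu(\zeta)|\le D_J:=\sum_{j=1}^J\frac{\delta_j}{j}+\frac{\beta^2B^2}{2H_J}.
\]
\end{lemma}

\begin{proof}
Since $L\ge0$, Jensen's inequality gives $0\le\Delta_\nu\le\beta\int L\,\dd\nu$. With \eqref{eq:B}, this proves the first claim.

Put $u=\int(1-e^{-\beta L})\,\dd\nu\in[0,1)$, so that $\Delta_\nu=\sum_{j\ge1}u^j/j$. We have
\[
u^j=\int\prod_{a=1}^j\big(1-e^{-\beta L(\bTheta_a;\,\cdot\,)}\big)\,\dd\nu^{\otimes j}(\bTheta_1,\dots,\bTheta_j),
\]
so Fubini's theorem gives $|\E u(\xi)^j-\E u(\zeta)^j|\le\delta_j$. To bound the tail, square the series and use $\sum_{a=1}^{j-1}\frac1{a(j-a)}=\frac{2H_{j-1}}j$:
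\[
\Delta_\nu^2=\sum_{j\ge2}2H_{j-1}\frac{u^j}{j}\ \ge\ 2H_J\sum_{j>J}\frac{u^j}{j}.
\]
In both models, the expectation of the tail therefore lies in $[0,\beta^2B^2/(2H_J)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Write $f=f_{\beta,n}$, and let $(z_1,\dots,z_n)$ be independent samples, each from either model. Let $Z_i$ be the total mass of the measure
\[
\exp\Big(-\beta n\,r(\bTheta)-\beta\sum_{i'\ne i}L(\bTheta;z_{i'})\Big)\dd\pi_p(\bTheta),
\]
and let $\nu_i$ be its normalization. Neither depends on $z_i$, and
\begin{equation}\label{eq:loo}
f(z_1,\dots,z_n)=-\frac{\log Z_i}{\beta n}+\frac{\Delta_{\nu_i}(z_i)}{\beta n}.
\end{equation}
All three terms are square integrable, by Lemma~\ref{lem:one} and the bounds $\min_{\cS_p}r\le f\le\int\hR_n\,\dd\pi_p$.

Pass from $\bX$ to $\bG$ by replacing $\xi_i$ with $\zeta_i$ for $i=1,\dots,n$ in turn. At step $i$, the pair $(Z_i,\nu_i)$ is unchanged and is independent of $(\xi_i,\zeta_i)$. Conditioning on the other samples and applying Lemma~\ref{lem:one} to \eqref{eq:loo}, we see that $\E f$ changes by at most $D_J/(\beta n)$. Hence
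\[
|\E f(\bX)-\E f(\bG)|\le D_J/\beta .
\]
Next, \eqref{eq:loo}, Lemma~\ref{lem:one} and \ref{t:es} give $\Var f\le n\cdot\beta^2B^2/(\beta n)^2=B^2/n$ in each model. Since $\bX$ and $\bG$ are independent,
\[
\E\big[(f(\bX)-f(\bG))^2\big]\le\frac{2B^2}{n}+\Big(\frac1\beta\sum_{j=1}^J\frac{\delta_j}j+\frac{\beta B^2}{2H_J}\Big)^2 .
\]
Let $n,p\to\infty$ using Lemma~\ref{lem:cw}, and then let $J\to\infty$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:erm}}\label{app:erm}

Let $\bGamma=\bm I+\E\bx\bx^\top=\bm I+\E\bg\bg^\top$, and use the norm $\|\bTheta\|_\Gamma=\|\bGamma^{1/2}\bTheta\|_F\ge\|\bTheta\|_F$. Applying Assumption~\ref{a:loss} column by column, we find that $\hR_n(\cdot\,;\bX)$ is $\Lambda$-Lipschitz on $\cS_p$ for this norm, with
\[
\Lambda=C(1+\Omega),\qquad \Omega=\sup_{\|\btheta\|_\Gamma\le1}\frac1n\sum_{i=1}^n|\btheta^\top\bx_i| .
\]
Since $\E|\btheta^\top\bx|\le\|\btheta\|_\Gamma$, inequality \ref{t:sc} and Cauchy--Schwarz give
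\[
\E\Omega\le1+\frac2n\,\E\Big\|\sum_i\sigma_i\bGamma^{-1/2}\bx_i\Big\|
\le1+2\sqrt{\frac{\tr(\bGamma^{-1}\E\bx\bx^\top)}n}\le1+2\sqrt{\frac pn}.
\]
Thus $\E\Lambda\le C$, and the same holds for $\bG$.

Fix $\tau>0$, and let $N$ be a maximal $\tau$-separated subset of $\cS_p$ for $\|\cdot\|_\Gamma$. It is a deterministic $\tau$-net. By \eqref{eq:moment}, $\cS_p$ has radius at most $C$ in this norm, so comparing volumes gives $|N|\le(1+C/\tau)^{kp}$. Take $\pi_p$ uniform on $N$. An average of $|N|$ positive terms lies between the largest term divided by $|N|$ and the largest term. Hence, in both models,
\begin{equation}\label{eq:sandwich}
\hR_n^\star\le f_{\beta,n}\le\min_N\hR_n+\frac{\log|N|}{\beta n}\le\hR_n^\star+\tau\Lambda+\frac{C\log(1+C/\tau)}{\beta}.
\end{equation}
By Theorem~\ref{thm:free},
\[
\limsup\,\E|\hR_n^\star(\bX)-\hR_n^\star(\bG)|\le C\tau+\frac{C\log(1+C/\tau)}\beta .
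\]
Let $\beta\to\infty$ and then $\tau\to0$. \qed

\subsection{Proof of Proposition \ref{prop:joint}}\label{app:prop}

Put $Q(\bU,\bV)=A(\bU)+E(\bV)+sh(\bU,\bV)$. Then $\hR^\star_{n,s}=\min F-F_0$, where
\[
F(\bU)=-\frac1n\log\int e^{-nQ(\bU,\bV)}\dd\pi(\bV),\qquad F_0=-\frac1n\log\int e^{-nE(\bV)}\dd\pi(\bV).
\]
The term $F_0$ is a free energy with a loss of the form \eqref{eq:form}, so it is universal by Theorem~\ref{thm:free}.

As in Appendix~\ref{app:erm}, $Q(\cdot,\bV)$ is $\Lambda$-Lipschitz for $\|\cdot\|_\Gamma$, where $\Lambda$ does not depend on $\bV$ and $\E\Lambda\le C$. So $F$ is $\Lambda$-Lipschitz too. Take a $\tau$-net $N$ for $\bU$ as before. For an integer $\beta\ge1$,
\[
-\frac1{\beta n}\log\frac1{|N|}\sum_{\bU\in N}e^{-\beta nF(\bU)}
=-\frac1{\beta n}\log\frac1{|N|}\sum_{\bU\in N}\int e^{-n\sum_{b=1}^\beta Q(\bU,\bV_b)}\,\dd\pi^{\otimes\beta}.
\]
The right side is the free energy of the risk $\frac1\beta\sum_bQ(\bU,\bV_b)$, with parameter $(\bU,\bV_1,\dots,\bV_\beta)$. For fixed $\beta$, its loss has the form \eqref{eq:form} and its regularizer is continuous, so it is universal. The left side satisfies \eqref{eq:sandwich} with $F$ in place of $\hR_n$. Letting $\beta\to\infty$ and then $\tau\to0$ shows that $\min F$ is universal. Finally, a difference of universal statistics is universal by \eqref{eq:univ}. \qed

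\subsection{Proof of Theorem \ref{thm:joint}}\label{app:joint}

If $T_n$ is universal, then independence and Jensen's inequality show that $T_n(\bX)-\E T_n(\bG)$ and $T_n(\bG)-\E T_n(\bX)$ tend to $0$ in $L^1$. Also $\E T_n(\bX)-\E T_n(\bG)\to0$. Proposition~\ref{prop:joint} and Assumption~\ref{a:diff} therefore give $\hR^\star_{n,s}\to q(s)$ in $L^1$, in both models, for all $s$ near $0$.

Evaluating the minimum that defines $\hR^\star_{n,s}$ at $\hat\bU$, and using Jensen's inequality, we get $\hR^\star_{n,s}\le\hR^\star_{n,0}+s\langle h\rangle$ for every real $s$. For $s>0$, it follows that
\[
\frac{\hR^\star_{n,s}-\hR^\star_{n,0}}{s}\le\langle h\rangle\le\frac{\hR^\star_{n,0}-\hR^\star_{n,-s}}{s}.
\]
For small $s$, the two bounds converge in $L^1$ to $(q(s)-q(0))/s$ and $(q(0)-q(-s))/s$. Both tend to $q'(0)$ as $s\downarrow0$. \qed

\section{Assumptions on the constraint set and normalization}\label{app:examples}

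The following examples justify our reading of the statement in \cite{dandi}, and are not used in the proofs. In each of them all classes have the same law, $r=0$, $\eta=0$ and $\cS_p=\{\bTheta_\star\}$, so that $f_{\beta,n}=\hR_n^\star=\frac1n\sum_i\ell(\bTheta_\star^\top\bx_i)$. Unspecified coordinates of $\bx$ are zero. Each example satisfies Assumptions 1--4 as printed in \cite{dandi}, including the sub-Gaussian bounds and the CLT for unbounded Lipschitz functions.

\paragraph{Convexity ---}
Let $\bx=(z,\sigma z)$, with $z$ standard normal and $\sigma$ an independent uniform sign. Then $\bg\sim\cN(0,\bm I_2)$, and the CLT is exact on $\cK_p=\{\pm\be_1,\pm\be_2\}$. Take $\bTheta_\star=(\be_1,\be_2)$ and $\ell(\bu)=\big||u_1|-|u_2|\big|$. The training error is $0$ for $\bX$, and tends to $\E\big||g_1|-|g_2|\big|>0$ for $\bG$.

\paragraph{Bounded radius ---}
Let $\bg\sim\cN(0,\bm I_2)$ and write $p\bg=T\bm\omega$, with $T\ge0$ and $\bm\omega$ uniform on the unit circle. Independently of $\bm\omega$, round $T$ at random to $T'\in\{\lfloor T\rfloor,\lfloor T\rfloor+1\}$ so that $\E[T'^2\mid T]=T^2$. The vector $\bx=T'\bm\omega/p$ is centered and sub-Gaussian, with covariance $\bm I_2$. Let $\cK_p$ be the disc of radius $p$ in this plane, $\bTheta_\star=p(\be_1,\be_2)$ and $\ell(\bu)=\operatorname{dist}(\|\bu\|,\mathbb Z)$. The training error is $0$ for $\bX$ and tends to $1/4$ for $\bG$.

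It remains to check the CLT. By rotation invariance, it is enough to show that $\E\psi(T')-\E\psi(T)\to0$ uniformly over $\psi(t)=\E\varphi(t\omega_1)$ with $\varphi$ $1$-Lipschitz. For $t>0$ we have $|\psi'(t)|\le1$ and $\psi'(t)=\int\varphi'(tv)w(v)\,\dd v$, where $w(v)=v\mathbf 1_{|v|<1}/(\pi\sqrt{1-v^2})$ is integrable. A change of variables gives
\[
|\psi'(\gamma t)-\psi'(t)|\le\|\gamma^{-1}w(\cdot/\gamma)-w\|_{L^1},
\]
which tends to $0$ as $\gamma\to1$. Hence $|\psi(T')-\psi(T)-\psi'(T)(T'-T)|\le b(T)$, for a function $b\le2$ that is independent of $\varphi$ and vanishes at infinity. Moreover,
\[
|\E[T'-T\mid T]|=\frac{\E[(T'-T)^2\mid T]}{2T}\le\min\Big(1,\frac1{2T}\Big).
\]
Since $T=p\|\bg\|\to\infty$ almost surely, dominated convergence proves the claim.

\paragraph{The logarithm ---}
Let the first coordinate of $\bx$ be a uniform sign, and take $\bTheta_\star=\be_1/n$, $\cK_p=[-1/n,1/n]\,\be_1$ and $\ell(u)=|u|$. All projections tend to $0$ in $L^1$, so the CLT holds. The partition function $\int e^{-\beta n\hR_n}\dd\pi_p$ equals $e^{-\beta}$ for $\bX$, and tends to $e^{-\beta\sqrt{2/\pi}}$ for $\bG$. So the partition function itself is not universal.

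\end{document}
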